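\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ol}{\overline}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}
\title{Hyperbolic knots with RFRS fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that infinitely many hyperbolic knot groups are RFRS, and not merely virtually RFRS. The knots need not be fibered. We also determine which irreducible polynomials divide the Alexander polynomial of a knot with RFRS group.
\end{abstract}

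\keywords{Knot groups, RFRS groups, finite covers, virtual retractions}
\subjclass[2020]{57K10, 57M10, 20E26}
\maketitle

%===================================================
\section{Introduction}
Let $K\subset S^3$ be a knot, with group $\pi_K$ and Alexander polynomial $\Delta_K$. For a finitely generated group $G$ we put
\[ \rad(G):=\ker\{G\to H_1(G;\Q)\}.\]
Following Agol \cite{Ag08}, the group $G$ is \emph{residually finite rationally solvable}, or \emph{RFRS}, if it has finite-index normal subgroups $G=G_0\supset G_1\supset G_2\supset\cdots$ with
\[ \textstyle\bigcap_i G_i=\{1\}\quad\text{and}\quad \rad(G_i)\subset G_{i+1}\ \text{ for all }i.\]
Thus each cover in the corresponding tower is determined by the rational homology of the one below it. Agol showed that an aspherical 3-manifold with empty or toroidal boundary and RFRS group is virtually fibered, and Kielak \cite{Ki20} proved an algebraic counterpart. We say that $K$ is \emph{RFRS} if $\pi_K$ is.

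Every knot group has an RFRS subgroup of finite index, by work of Agol \cite{Ag08,Ag13}, Liu \cite{Li13}, Przytycki--Wise \cite{PW18} and Wise \cite{Wi21}. Agol \cite{Ag14} asked which knot groups are themselves RFRS. For related groups there are positive results. Agol--Stover \cite{AS23} proved the property for certain congruence subgroups of Bianchi groups, and Wu--Ye \cite{WY26} proved it for pure braid groups. Knots are more restrictive, since the first cover in the tower must be cyclic. This leads to the following standard observations, whose proof uses some formal properties recalled in Section~\ref{sec:pretzel}.

\begin{proposition}\label{prop:basic}
If a non-trivial knot $K$ is RFRS, then $\Delta_K$ vanishes at a root of unity. Every torus knot is RFRS.
\end{proposition}

\begin{proof}
If $\Delta_K$ vanishes at no root of unity, then every finite cyclic cover of the knot exterior has first Betti number one. By induction each $G_i$ contains the commutator subgroup of $\pi_K$, so $\pi_K$ is abelian and $K$ is trivial.

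The group $\gp{s,u\mid s^p=u^q}$ of a torus knot is a central extension of $\Z_p*\Z_q$ by $\Z$. The commutator subgroup $F$ of $\Z_p*\Z_q$ is free. Hence the $pq$-fold cyclic cover has the RFRS group $F\times\Z$.
\end{proof}

The argument for torus knots depends on the Seifert fibration. As far as we know, it has been open whether any hyperbolic knot is RFRS. For $k,l\geq 1$ we consider the pretzel knot
\[ K_{k,l}:=P(\,\underbrace{3,-3,\dots,3,-3}_{k\text{ pairs}},\,3,\,3,\,\underbrace{-3,3,\dots,-3,3}_{l\text{ pairs}},\,-2\,),\]
and we write $\Phi_n$ for the $n$-th cyclotomic polynomial. Our main result settles the existence problem. It also shows that, although a root of unity has to occur among the roots of $\Delta_K$, no root of a knot polynomial is excluded.

\begin{theorem}\label{mainthm}\mbox{}
\begin{enumerate}
\item For all $k,l\geq 1$ the knot $K_{k,l}$ is hyperbolic and RFRS.
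\item For every two-bridge knot $J$ there is a hyperbolic RFRS knot with Alexander polynomial $\Phi_6^9\,\Phi_{12}\,\Delta_J^2$.
\item For every knot $J$ there is an RFRS knot whose Alexander polynomial is divisible by $\Delta_J$.
\end{enumerate}
\end{theorem}

The proof does not use virtual specialness. We cut the knot exterior along punctured spheres, map the pieces injectively into amalgams of groups that are already known to be RFRS, and construct explicit virtual retractions onto the groups of the spheres.

Fibered knots have monic Alexander polynomials, whereas the leading coefficients for twist knots are unbounded. Moreover, if $f(1)=\pm1$, then $f(t)f(t^{-1})$ is the Alexander polynomial of a knot \cite{Sei35}. So Theorem~\ref{mainthm} gives the following.

\begin{corollary}\mbox{}
\begin{enumerate}
\item There are infinitely many non-fibered hyperbolic RFRS knots.
\item An irreducible polynomial $f\in\Z[t^{\pm1}]$ divides the Alexander polynomial of some RFRS knot if and only if $f(1)=\pm1$.
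\end{enumerate}
\end{corollary}

We do not classify RFRS knots, and we do not claim that the knots in Theorem~\ref{mainthm}~(3) are hyperbolic. No classification can be given in terms of $\Delta_K$ alone. Indeed, the sum of the trefoil and a non-trivial knot with Alexander polynomial one is not RFRS, because its group has a non-trivial perfect subgroup.

\subsection*{Convention.} Groups to which we apply the terms RFRS and open are finitely generated. Alexander polynomials are taken up to units. If $X$ is a ball, sphere or disk that meets a knot $K$ transversally, then $\pi(X)$ stands for $\pi_1(X\setminus K)$. Permutations act on the right.

%===================================================
\section{The RFRS property for pretzel knots}\label{sec:pretzel}
We need two definitions.
\begin{enumerate}
\item A subgroup of $G$ is \emph{open} if it contains the last term of a finite chain $G=G_0\supset\dots\supset G_n$ of finite-index subgroups with $\rad(G_i)\subset G_{i+1}$.
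\item A subgroup $H\subset G$ is an \emph{open retract} if there are an open subgroup $G'\supset H$ and a retraction $G'\to H$.
\end{enumerate}
This section is devoted to the following sharper form of Theorem~\ref{mainthm}~(1).

\begin{theorem}\label{mainthma}
For $k,l\geq1$ the knot $K=K_{k,l}$ is hyperbolic and RFRS. If $S$ is the Conway sphere that encloses its second and third columns, then $\pi(S)$ injects into $\pi_K$ as an open retract.
\end{theorem}

The following formal properties will be used throughout.
\begin{enumerate}
\item[(A)] Preimages of open subgroups under homomorphisms are open. An open subgroup of an open subgroup is open. Consequently finite intersections and normal cores of open subgroups are open.
\item[(B)] A group is RFRS if and only if its open subgroups have trivial intersection.
\item[(C)] If a free group acts on a finite set through a solvable group, then the stabilizers are open. In particular free groups are RFRS.
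\item[(D)] An open retract of an open retract is an open retract.
\item[(E)] If $f\colon G\to\Lambda$ is injective on $H\subset G$ and $f(H)$ is an open retract of $\Lambda$, then $H$ is an open retract of $G$.
\end{enumerate}
For (A) one pulls back and concatenates chains. For (B), define characteristic subgroups by $G_{(0)}=G$ and
\[ G_{(i+1)}:=\ker\big\{G_{(i)}\to \big(G_{(i)}/\rad(G_{(i)})\big)\otimes\Z_{(i+1)!}\big\}.\]
Given a chain as in (1), if $G_{(i)}\subset G_j$ and $i\geq[G_j:G_{j+1}]$, then $G_{(i+1)}\subset G_{j+1}$. So every open subgroup contains some $G_{(i)}$, which gives (B). Statement (C) holds because subgroups of free groups have torsion-free homology and free groups are residually finite solvable. Finally, (D) and (E) follow from (A) by composing maps.

We also use a consequence of the normal form theorem \cite[Chapter~I.5]{Se80}.
\begin{enumerate}
\item[(F)] In a tree of groups $(G_v,G_e)$, choose subgroups $H_v\subset G_v$ and $H_e\subset G_e$ with $H_v\cap G_e=H_e$ whenever $v$ is an endpoint of $e$. Then the fundamental group of $(H_v,H_e)$ injects into that of $(G_v,G_e)$.
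\end{enumerate}

The first lemma adapts the usual proof of residual finiteness for amalgams, which goes back to Baumslag \cite{Ba63}.

\begin{lemma}\label{lem:tree}
Let $G$ be the fundamental group of a finite tree of groups. Suppose that there is a homomorphism from $G$ to an RFRS group that is injective on each vertex group, and that each edge group is an open retract of $G$. Then $G$ is RFRS.
\end{lemma}

\begin{proof}
By (A) and (B), each non-trivial element of a vertex group lies outside some open normal subgroup of $G$.

Let $e$ be an edge at $v$ and let $h\in G_v\setminus G_e$. We first find an open normal subgroup $N$ with $h\notin G_eN$. Let $r\colon G'\to G_e$ be a retraction from an open subgroup. If $h\notin G'$, we take the core of $G'$. Otherwise $h^{-1}r(h)$ is a non-trivial element of $G_v$, so it lies outside an open normal subgroup $M$. Let $N$ be the core of $M\cap r^{-1}(M\cap G_e)$. If $h=cn$ with $c\in G_e$ and $n\in N$, then $h^{-1}r(h)=n^{-1}r(n)\in M$, which is false.

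Now let $g\in G$ be non-trivial and write it as a reduced word. Being reduced means that finitely many letters are non-trivial or lie outside certain edge groups. By the above there is an open normal subgroup $N$ such that the word stays reduced in the tree of finite groups $(G_vN/N,\,G_eN/N)$. So $g$ survives in the fundamental group $\ol{G}$ of that tree. The map $\ol{G}\to G/N$ is injective on vertex groups, hence its kernel $F$ is a finitely generated free group. Either $g\notin N$, or $g$ has non-trivial image under $N\to F$. In both cases $g$ lies outside an open subgroup, by (A) and (C).
\end{proof}

The next lemma supplies the retractions. It is in the spirit of the canonical retractions of Haglund--Wise \cite{HW08}, but the only additional cover that it requires is a double cover.

\begin{lemma}\label{lem:bend}
Let $\Lambda=\Lambda_1*_E\Lambda_2$ and let $\varphi\colon\Lambda\to G$ be a homomorphism. Let $r\colon G'\to P$ be a retraction from an open subgroup of $G$, and let $\gamma\in P$ satisfy
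\[ r(\varphi(E)\cap G')\subset\gp{\gamma}.\]
Let $P_1\subset\Lambda_1$ and $P_2\subset\Lambda_2$ be subgroups that $\varphi$ maps isomorphically onto $P$, and suppose that the preimages of $\gamma$ in $P_1$ and $P_2$ coincide. Then $P_1*_{\gp{\gamma}}P_2$ injects into $\Lambda$ as an open retract.
\end{lemma}

\begin{proof}
Put $W:=P*_{\gp{\gamma}}P$, with inclusions $\iota_1,\iota_2\colon P\to W$. It suffices to find an open subgroup of $\Lambda$ that contains $P_1$ and $P_2$, and a homomorphism from it to $W$ that equals $\iota_i\circ\varphi$ on $P_i$.

The subgroup $\Lambda':=\varphi^{-1}(G')$ is open and contains both $P_i$. Put $\rho:=r\circ\varphi\colon\Lambda'\to P$ and $E':=E\cap\Lambda'$. By hypothesis $\iota_1\rho=\iota_2\rho$ on $E'$. In the Bass--Serre tree of $\Lambda$ let $e$ be the edge between the vertices stabilized by $\Lambda_1$ and $\Lambda_2$, and collapse all edges outside the orbit $\Lambda'e$. This gives a splitting of $\Lambda'$ over $E'$ with one edge. The stabilizers $L_1,L_2\subset\Lambda'$ of the endpoints of $e$ in the collapsed tree contain $P_1$ and $P_2$ respectively.

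If $\Lambda'=L_1*_{E'}L_2$, we map $L_i$ to $W$ by $\iota_i\rho$ and we are done.

Otherwise $\Lambda'$ is an HNN extension of $L_1$ with stable letter $t$, associated subgroups $E'$ and $tE't^{-1}$, and $L_2=t^{-1}L_1t$. Let $\sigma$ be the involution of $W$ that exchanges the two factors. We define $\psi\colon\Lambda'\to W\rtimes\gp{\sigma}$ by
\[ \psi|_{L_1}:=\iota_1\rho\quad\text{and}\quad\psi(t):=\iota_1\rho(t)\cdot\sigma.\]
This respects the relations, since for $x\in E'$ we have
\[ \psi(t)\psi(x)\psi(t)^{-1}=\iota_1\rho(t)\cdot\iota_2\rho(x)\cdot\iota_1\rho(t)^{-1}=\iota_1\rho(txt^{-1}).\]
For $y\in L_2$ we obtain
\[\psi(y)=\psi(t)^{-1}\cdot\iota_1\rho(tyt^{-1})\cdot\psi(t)=\sigma\cdot\iota_1\rho(y)\cdot\sigma=\iota_2\rho(y).\]
Finally, $\psi^{-1}(W)$ is the preimage of $2\Z$ under the exponent sum $\Lambda'\to\Z$ of $t$, so it is open.
\end{proof}

We turn to pretzel knots. Consider a column with $n$ half twists, and let $g,h$ be the meridians at its upper left and upper right ends, with both strands directed downwards. A positive half twist replaces $(g,h)$ by $(ghg^{-1},g)$. If $g',h'$ are the meridians at the lower ends, then $g^{-1}g'=hh'^{-1}$. We denote this element, as a word in $x=g$ and $y=h^{-1}$, by $w_n(x,y)$. Joining adjacent columns at the top and at the bottom, the Wirtinger presentation of $P(n_1,\dots,n_m)$ becomes
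\begin{equation}\label{eq:pretzel}
\gp{\,\gamma,x_1,\dots,x_m\mid \gamma=w_{n_i}(x_{i-1},x_i)\text{ for }i\in\Z_m\,}.
\end{equation}
Here $\gamma$ is the common boundary of the twice-punctured disks between the columns, and $\gamma,x_i$ form a basis for the group of the $i$-th disk. We only need
\begin{gather*}
w(x,y):=w_3(x,y)=y^{-1}xy^{-1}x^{-1}yx^{-1},\\
w_{-3}(x,y)=w(y,x),\qquad w_{-2}(x,y)=x^{-1}yxy^{-1}.
\end{gather*}

\begin{lemma}\label{lem:column}
Let $U$ be the free group on $x,y$ and put $\gamma:=w(x,y)$. The subgroups $L:=\gp{x,\gamma}$ and $R:=\gp{y,\gamma}$ are free of rank two. There is a retraction $r\colon U'\to R$ from an open subgroup with $r(L\cap U')\subset\gp{\gamma}$. The same holds with $L$ and $R$ exchanged.
\end{lemma}

\begin{proof}
With $g=x$ and $h=y^{-1}$ we have $\gamma=hgh(ghg)^{-1}$. Exchanging $g$ and $h$ inverts $\gamma$ and exchanges $L$ and $R$. So it is enough to treat $R$.

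Let $U$ act on $\{0,1,2\}$ by $g=(0\,1)$ and $h=(1\,2)$. The stabilizer $U'$ of $0$ is open by (C). The transversal $1,g,gh$ gives the basis
\[ h,\qquad m:=ghgh^{-1}g^{-1},\qquad g^2,\qquad \beta:=gh^2g^{-1}\]
of $U'$. As $\gamma=hm^{-1}$, the group $R$ is the free factor $\gp{h,m}$. We define the retraction by $r(g^2):=1$ and $r(\beta):=m^{-1}h$.

The element $\gamma$ acts trivially on $\{0,1,2\}$, so $L\cap U'$ is generated by $g^2$, $\gamma$ and $g\gamma g^{-1}=m\beta h^{-1}g^{-2}$. The retraction sends these elements to $1$, $\gamma$ and $1$.
\end{proof}

The knot $P(3,3,-2)$ is the $(3,4)$-torus knot, and we need its group in explicit form. Let $B:=\gp{s,u\mid s^3=u^4}$ and put
\[ d:=su^{-1},\qquad b:=udu^{-1},\qquad a:=ubu^{-1}.\]
Then $dba=s^3u^{-3}=u$. Substituting this in the definitions of $a$ and $b$ gives $baba^{-1}b^{-1}=d^{-1}ad$ and $ada^{-1}=b^{-1}d^{-1}bdb$. In other words
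\begin{equation}\label{eq:torus}
w(a,b^{-1})=w(b^{-1},d)=w_{-2}(d,a)=:\gamma .
\end{equation}
We write $P_a:=\gp{a,\gamma}$, $P_b:=\gp{b,\gamma}$ and $P_d:=\gp{d,\gamma}$.

\begin{lemma}\label{lem:torus}\mbox{}
\begin{enumerate}
\item The subgroups $\gp{a,b}$, $\gp{b,d}$, $\gp{d,a}$, $P_a$, $P_b$, $P_d$ of $B$ are free of rank two, and the last three are open retracts.
\item For each $E\in\{P_a,P_d\}$ there is a retraction $r\colon B'\to P_b$ from an open subgroup with $r(E\cap B')\subset\gp{\gamma}$. In particular $E\cap P_b=\gp{\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the quotient $\ol{B}:=\gp{s,u\mid s^3,u^4}$ act on $\{0,1,2,3\}$ by $u=(0\,1\,2\,3)$ and $s=(0\,1\,2)$. With the transversal $1,u,u^2,u^3$, the Reidemeister--Schreier method presents the stabilizer of $0$ with generators $d$, $b$, $u^2s$, $u^3su^{-3}$ and relations $db(u^2s)=1$ and $(u^3su^{-3})^3=1$. So the stabilizer is the free product of $\Z_3$ and the free group on $b,d$.

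The commutator subgroup of $\ol{B}$ is free, and its preimage in $B$ is open because $H_1(B;\Z)=\Z$. Since the symmetric group $S_4$ is solvable, (A) and (C) show that the stabilizer has open preimage in $B$. Therefore $\gp{b,d}\subset B$ is free of rank two and an open retract. The same is true of its conjugate $\gp{a,b}$.

Next let $\ol{B}$ act on $\{0,\dots,5\}$ by $u=(0\,1\,2\,3)$ and $s=(0\,1\,4)(2\,3\,5)$. With the transversal $1,u,u^2,u^3,us,u^3s$, the same method shows that the stabilizer of $0$ is the free product of $\Z_4*\Z_4$ and the free group on $d$ and $a=u^2su^{-3}$. Thus $\gp{d,a}$ is free of rank two.

By \eqref{eq:torus}, Lemma~\ref{lem:column} applies to $(x,y)=(a,b^{-1})$ and to $(x,y)=(b^{-1},d)$. The remaining statements follow by composing its retractions with those onto $\gp{a,b}$ and $\gp{b,d}$.
\end{proof}

For hyperbolicity we quote a theorem of Bonahon--Siebenmann \cite{BS}; see \cite{Wu96} and \cite{FG09} for published accounts. We call a two-string tangle \emph{large arborescent} if it is built from at least two rational tangles by successive gluings along twice-punctured disks, where no rational summand is an integral tangle or the $\infty$-tangle with respect to its gluing disk.

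\begin{theorem}\label{thm:bs}
A knot that is the union of two large arborescent tangles is hyperbolic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainthma}]
The pretzel link $K=K_{k,l}$ has exactly one even column, so it is a knot. It is hyperbolic by Theorem~\ref{thm:bs}.

Put $n:=k+l$. We rename the generators $x_i$ in \eqref{eq:pretzel}, starting to the left of the first column, as $z_0,y_0,z_1,y_1,\dots,z_n,y_n,z_{n+1}$. The relations are then
\[ \gamma=w_{-2}(z_{n+1},z_0)\quad\text{and}\quad
\gamma=\begin{cases} w(z_j,y_i)&\text{if }j\leq k,\\ w(y_i,z_j)&\text{if }j>k,\end{cases}\]
where $0\leq i\leq n$ and $j\in\{i,i+1\}$. We consider the following groups.
\begin{enumerate}
\item $Z$ is the free group on $\gamma,y_0,\dots,y_n$.
\item For $1\leq j\leq n$, the group $V_j$ has generators $\gamma,y_{j-1},z_j,y_j$ and the two relations that involve $z_j$.
\item $V_0$ has generators $\gamma,y_n,z_{n+1},z_0,y_0$ and the three relations that involve $z_{n+1}$ or $z_0$.
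\item For $0\leq j\leq n$, the group $C_j$ is free on $\gamma,y_{j-1},y_j$, where $y_{-1}:=y_n$.
\end{enumerate}
The group $\pi_K$ is obtained by gluing each $V_j$ to $Z$ along $C_j$.

Take copies $B_0,\dots,B_n$ of $B$ and form
\[ \Lambda:=B_0*_{P_a}B_1*_{P_a}\cdots*_{P_a}B_k*_{P_d}B_{k+1}*_{P_d}\cdots*_{P_d}B_n .\]
Let $\varphi\colon\Lambda\to B$ be the identity on each copy. By Lemma~\ref{lem:torus} and (E), the edge groups are open retracts of $\Lambda$. As $B$ is RFRS, so is $\Lambda$ by Lemma~\ref{lem:tree}.

Let $b_j$ be the copy of $b$ in $B_j$, and regard $a,d,\gamma$ as elements of $B_k$. By \eqref{eq:torus} there is a homomorphism $f\colon\pi_K\to\Lambda$ with
\[ f(\gamma)=\gamma,\qquad f(y_j)=b_j^{-1},\qquad f(z_j)=\begin{cases}a&\text{if }j\leq k,\\ d&\text{if }j>k.\end{cases}\]

\begin{claim}
The induced maps from $Z,V_0,\dots,V_n$ to $\Lambda$ are injective.
\end{claim}

We apply (F) and Lemma~\ref{lem:torus} in each case. The group $Z$ is identified with the amalgam of the copies of $P_b$ over $\gp{\gamma}$, and we have $P_b\cap P_a=P_b\cap P_d=\gp{\gamma}$. For $j\geq1$ the group $V_j$ is identified with
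\[ \gp{a,b_{j-1}}*_{P_a}\gp{a,b_j}\quad\text{if }j\leq k,\qquad \gp{b_{j-1},d}*_{P_d}\gp{b_j,d}\quad\text{if }j>k.\]
Here both factors contain the full edge group. Finally $V_0$ is identified with
\[ \gp{a,b_0}*_{P_a}\gp{a,d}*_{P_d}\gp{b_n,d}.\]
Its factors lie in $B_0$, $B_k$ and $B_n$, which are distinct vertex groups because $k,l\geq1$. At the intermediate vertices we choose the subgroup $P_a$ or $P_d$, and at all edges the full edge group. This proves the claim.

In particular $C_j\subset Z$ injects into $\Lambda$, hence into $V_j$. So $\pi_K$ is the fundamental group of a star-shaped tree of groups with vertex groups $Z,V_0,\dots,V_n$ and edge groups $C_0,\dots,C_n$.

Each $f(C_j)$ is generated by the copies of $P_b$ in two distinct vertex groups of $\Lambda$. We split $\Lambda$ along an edge between these two vertices. Lemma~\ref{lem:torus}~(2) and Lemma~\ref{lem:bend} show that $f(C_j)$ is an open retract of $\Lambda$. By (E), $C_j$ is an open retract of $\pi_K$. Lemma~\ref{lem:tree} now shows that $\pi_K$ is RFRS. The last assertion holds because $\pi(S)=C_1$.
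\end{proof}

%===================================================
\section{The RFRS property for folded knots}\label{sec:fold}
We obtain the remaining examples by a folding operation. Folds of this kind are familiar from the construction of epimorphisms between knot groups, see for instance Ohtsuki--Riley--Sakuma \cite{ORS08}.

Let $S$ be a sphere that splits $(S^3,K)$ into tangles $T$ and $T'$, with any positive number of strings. Let $\delta\subset S\setminus K$ be a circle that splits $S$ into disks $D_1$ and $D_2$. We call $\delta$ \emph{admissible} if every string of $T$ has one endpoint in each disk. In that case we arrange four tangles
\[ T',\quad T,\quad \ol{T},\quad T\]
cyclically around $\delta$, where $\ol{T}$ is the mirror image of $T$, and we glue consecutive ones by the identity along copies of $D_1,D_2,D_1,D_2$. We denote the resulting link in $S^3$ by $K^\delta$. The last three tangles together have no closed component and join the same endpoints as $T$. Hence $K^\delta$ is a knot.

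Parts (2) and (3) of Theorem~\ref{mainthm} will be deduced from the next theorem.

\begin{theorem}\label{mainthmb}
Suppose that $K$ is RFRS and that $\pi(S)$ injects into $\pi_K$ as an open retract. Then $K^\delta$ is RFRS for every admissible circle $\delta$.
\end{theorem}

\begin{proof}
Put $Q_i:=\pi(D_i)$ and $C:=\pi(S)=Q_1*_{\gp{\delta}}Q_2$, with base point on $\delta$. Since $\delta$ is part of a basis of $Q_2$, there is a retraction $C\to Q_1$ that sends $Q_2$ into $\gp{\delta}$. Likewise $Q_2$ is a retract of $C$. By (D), (E) and Lemma~\ref{lem:tree} the double
\[ \Lambda:=\pi_K*_{Q_2}\pi_K\]
is RFRS. Let $\varphi\colon\Lambda\to\pi_K$ be the identity on both factors.

Let $V_1,\dots,V_4$ be the groups of the four tangles, in the order given above. They inject into $\pi_K$ because $C$ does. By van Kampen's theorem $\pi_{K^\delta}$ is obtained by gluing $V_1$ to $V_2$ along $Q_1$, then $V_2$ to $V_3$ along $Q_2$, then $V_3$ to $V_4$ along a copy $Q_1'$ of $Q_1$, and finally $V_4$ to $V_1$ along a copy $Q_2'$ of $Q_2$. There is no stable letter, as all four pieces contain $\delta$. Put
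\[ Z:=Q_1*_{\gp{\delta}}Q_2*_{\gp{\delta}}Q_1',\qquad Z':=Q_1*_{\gp{\delta}}Q_2'*_{\gp{\delta}}Q_1'.\]
Then $\pi_{K^\delta}$ is the fundamental group of the following tree of groups. The vertex groups $Z$ and $Z'$ are joined along $C_0:=Q_1*_{\gp{\delta}}Q_1'$. The groups $V_2,V_3$ are attached to $Z$, and $V_4,V_1$ are attached to $Z'$, each along its copy of $C$.

Define $f\colon\pi_{K^\delta}\to\Lambda$ by including $V_1,V_2$ in the first factor and $V_3,V_4$ in the second. It is injective on each $V_i$. It identifies each of $Z$ and $Z'$ with $C*_{Q_2}C$, so it is injective on them by (F).

The map $\varphi\circ f$ sends each of the four copies of $C$ isomorphically onto $C\subset\pi_K$. So these edge groups are open retracts by (E). For $C_0$ we apply Lemma~\ref{lem:bend} with $E=Q_2$, $P=Q_1$ and $\gamma=\delta$, using the retraction of an open subgroup of $\pi_K$ onto $C$, followed by $C\to Q_1$. It shows that $f(C_0)$ is an open retract of $\Lambda$, so $C_0$ is an open retract by (E). Lemma~\ref{lem:tree} completes the proof.
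\end{proof}

To compute Alexander polynomials we use Conway's tangle calculus \cite{Co70}. For two-string tangles, $X+Y$ is the horizontal sum. The closure $N(X)$ joins the two upper and the two lower endpoints, and $D(X)$ joins the two left and the two right endpoints.

\begin{lemma}\label{lem:conway}
Let $A$ be a two-string tangle whose strings both join the left side to the right side and are oriented in opposite directions. Let $\ol{A}$ be its reflection in the right side, with the orientations reversed. For every compatibly oriented tangle $X$ the Conway polynomial satisfies
\[ \nabla_{N(A+\ol{A}+X)}=\nabla_{D(A)}^2\cdot\nabla_{N(X)}.\]
\end{lemma}

\begin{proof}
After inserting two cancelling half twists between $A$ and $\ol{A}$ if necessary, we may assume that one string of $A$ joins the two upper endpoints. The orientations then alternate around the boundary. For tangles oriented in this way Conway's formulas are
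\[ \nabla_{N(X+Y)}=\nabla_{N(X)}\nabla_{D(Y)}+\nabla_{D(X)}\nabla_{N(Y)},\qquad \nabla_{D(X+Y)}=\nabla_{D(X)}\nabla_{D(Y)}.\]
The link $N(A)$ has two components and $D(A)$ is a knot. So $\nabla_{N(\ol{A})}=-\nabla_{N(A)}$ and $\nabla_{D(\ol{A})}=\nabla_{D(A)}$. It follows that $\nabla_{N(A+\ol{A})}=0$ and $\nabla_{D(A+\ol{A})}=\nabla_{D(A)}^2$, and the first formula gives the result.
\end{proof}

In $K_{k,l}$ the element $\gamma$ is a commutator, so the two strings between adjacent columns run in opposite directions. Since $\Delta_{P(3,3,-2)}=\Phi_6\Phi_{12}$, the lemma gives
\[ \Delta_{K_{k,l}}=\Phi_6^{2k+2l+1}\,\Phi_{12}.\]
In particular there are infinitely many distinct knots $K_{k,l}$.

From now on $K:=K_{1,1}$, the sphere $S$ is that of Theorem~\ref{mainthma}, and $T$ is the tangle formed by the two columns $-3,3$ inside it.

\begin{proof}[Proof of Theorem~\ref{mainthm}~(2)]
Write $J=N(R)$ with $R$ a rational tangle. A half twist of the two lower endpoints does not change $N(R)$, so we may assume that one string of $R$ joins the two left endpoints.

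In the knot $N(T+R)$ the tangle $R$ is glued to $T$ along $S$. Let $\delta\subset S$ be the boundary of the disk that separates the two strings of $R$. Then $\delta$ separates the two left endpoints of $T$ from the two right endpoints, so it is admissible. The knot $K^\delta$ is RFRS by Theorems~\ref{mainthma} and~\ref{mainthmb}. The tangle $T'$ is large arborescent, and so is the union of the other three tangles. Hence $K^\delta$ is hyperbolic by Theorem~\ref{thm:bs}.

If we regard $D_1$ and $D_2$ as the left and right sides of $T$, then its closure $D(T)$ is the knot $N(T+R)$. Applying Lemma~\ref{lem:conway} first in these coordinates, and then in the original ones to the two columns of $T$, we find
\[ \Delta_{K^\delta}=\Delta_{N(T+R)}^2\cdot\Delta_K=(\Phi_6^2\,\Delta_J)^2\cdot\Phi_6^5\,\Phi_{12}.\qedhere\]
\end{proof}

For part (3) we need spheres with many punctures, which we obtain from connected sums.

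\begin{lemma}\label{lem:sum}
Let $G_1,G_2$ be knot groups and let $G:=G_1*_{\gp{\mu}}G_2$ be the group of the connected sum, where $\mu$ is a meridian.
\begin{enumerate}
\item If $G_1$ and $G_2$ are RFRS, then so is $G$.
\item If $H_i\subset G_i$ are open retracts that contain $\mu$, then $H_1*_{\gp{\mu}}H_2$ is an open retract of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Abelianizing one or both factors gives retractions of $G$ onto $G_1$, $G_2$ and $\gp{\mu}$. A product of RFRS groups is RFRS by (A) and (B). So (1) follows from Lemma~\ref{lem:tree}, applied to $G\to G_1\times G_2$.

For (2), let $p\colon G\to G_1$ be the retraction and let $r\colon G_1'\to H_1$ be a retraction from an open subgroup. The open subgroup $p^{-1}(G_1')$ acts on the Bass--Serre tree of $G$. It has one orbit of vertices of the first type. Its orbits of edges and its orbits of vertices of the second type are both indexed by $G_1'\backslash G_1/\gp{\mu}$. So the quotient is a star with central group $G_1'$, and one of its leaves is $G_2$, attached along $\gp{\mu}$.

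We map that leaf by the identity and all other vertex groups by $r\circ p$. This shows that $H_1*_{\gp{\mu}}G_2$ is an open retract of $G$. The argument only used that the unchanged factor retracts onto $\gp{\mu}$, which also holds for $H_1$. So we can repeat it for the factor $G_2$ of $H_1*_{\gp{\mu}}G_2$, and (D) finishes the proof.
\end{proof}

We define a knot $K_m$, a sphere $S_m$ and a tangle $T_m$ bounded by $S_m$ inductively, starting with $(K_1,S_1,T_1):=(K,S,T)$. Remove a small ball around a point where $K_m$ leaves $T_m$, and a small ball around a point where $K$ enters $T$. Form the connected sum $K_{m+1}:=K_m\# K$ along the boundaries of these balls, matching $S_m$ with $S$ and $T_m$ with $T$. This gives $S_{m+1}$ and $T_{m+1}$.

The tangle $T_m$ has $m+1$ strings, and $\pi(S_{m+1})=\pi(S_m)*_{\gp{\mu}}\pi(S)$. By Lemma~\ref{lem:sum} and (F), the knot $K_m$ is RFRS and $\pi(S_m)$ injects into its group as an open retract.

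Let $\alpha\in\C\setminus\{0,1\}$. An \emph{$\alpha$-map} is an affine map $z\mapsto\alpha z+c$ of $\C$; it is determined by its fixed point. By Burde \cite{Bu67} and de Rham \cite{dR67}, $\alpha$ is a root of the Alexander polynomial of a knot if and only if the knot group has a non-abelian representation in $\Aff(\C)$ that sends a meridian to an $\alpha$-map.

\begin{lemma}\label{lem:colour}
Suppose that $\Phi_6(\alpha)\neq0$. There is a standard system of loops $p_1,q_1,\dots,p_{m+1},q_{m+1}$ around the punctures of $S_m$, in this cyclic order, with the following properties.
\begin{enumerate}
\item The loops $p_i$ and $q_i^{-1}$ are positive meridians at the two ends of the $i$-th string of $T_m$.
\item For any $\alpha$-maps $A_1,\dots,A_{m+1}$, the assignment $p_i\mapsto A_i$, $q_i\mapsto A_i^{-1}$ extends to a homomorphism $\pi(T_m)\to\Aff(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
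Let $T^0$ be the trivial tangle with two horizontal strings and the same oriented boundary as $T$. Build $T^0_m$ from $T^0$ in the same way as $T_m$ from $T$. Then $T^0_m$ is a trivial tangle that joins the same endpoints as $T_m$, and the lemma clearly holds for $T^0_m$.

It remains to show the following. If a representation of $\pi(T_m^0)$ sends positive meridians to $\alpha$-maps, then its restriction to $\pi(S_m)$ extends over $\pi(T_m)$. All three groups are amalgams of $m$ factors over the same boundary meridians, so it suffices to take $m=1$.

In the notation of Section~\ref{sec:pretzel} we have
\[ \pi(T)=\gp{\gamma,y_0,z_1,y_1\mid\gamma=w(z_1,y_0)=w(z_1,y_1)},\]
and $\pi(T^0)$ is the quotient of $\pi(S)=\gp{\gamma,y_0,y_1}$ by $y_0=y_1$. We orient $K$ so that $h:=y_0^{-1}$ and $\gamma^{-1}h$ are positive meridians. As in Lemma~\ref{lem:column}, we have to find an image $g$ of $z_1$ with $(gh)g(gh)^{-1}=\gamma^{-1}h$.

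If $g$ and $h$ are $\alpha$-maps with fixed points $\xi$ and $\eta$, then $(gh)g(gh)^{-1}$ is the $\alpha$-map with fixed point
\[ g(h(\xi))=\eta+(1-\alpha+\alpha^2)(\xi-\eta).\]
Since $\Phi_6(\alpha)\neq0$, this takes any prescribed value for a suitable $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}~(3)]
Alexander polynomials are primitive and are multiplicative under connected sum. By Lemma~\ref{lem:sum}~(1) and Gauss's lemma it therefore suffices to find, for each root $\alpha$ of $\Delta_J$, an RFRS knot whose Alexander polynomial vanishes at $\alpha$. If $\Phi_6(\alpha)=0$ we take the trefoil, so we assume that $\Phi_6(\alpha)\neq0$.

The theorem of Burde and de Rham, applied to Wirtinger generators of $\pi_J$, gives $\alpha$-maps $A_1,\dots,A_n$ that generate a non-abelian group $H$ and that are all conjugate in $H$. Put $m:=2n-1$. By Lemma~\ref{lem:colour} there is a homomorphism $\rho\colon\pi(T_m)\to\Aff(\C)$ with
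\[ \rho(p_{2i-1})=\rho(p_{2i})=A_i,\qquad\rho(q_{2i-1})=\rho(q_{2i})=A_i^{-1}\qquad(i=1,\dots,n).\]
Let $E_1,\dots,E_n\subset S_m$ be disjoint disks such that $E_i$ contains the two punctures belonging to $q_{2i-1}$ and $p_{2i}$ and has boundary $q_{2i-1}p_{2i}$. Then $\rho(\partial E_i)=1$.

\begin{claim}
There is a disk $D_1\subset S_m$ that contains $E_1,\dots,E_n$ and no further punctures, such that $\rho(\pi(D_1))=\gp{A_1}$.
\end{claim}

We start with $E_1$ and add one disk at a time. Suppose that a disk $D$ with these properties has been built from $E_1,\dots,E_{i-1}$, that it is disjoint from the remaining disks, and that $\rho(\partial D)=1$. Let $\Sigma$ be the complement of $D\cup E_i\cup\dots\cup E_n$ in $S_m\setminus K_m$. On $\pi_1(\Sigma)$ the representation $\rho$ factors through the group of the surface in which these disks are filled in without punctures. Its image is $H$, because the punctures belonging to the $p_{2j-1}$ are still present.

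Join $D$ to $E_i$ by an embedded arc in $\Sigma$. Pushing $E_i$ along a loop in $\Sigma$ turns this arc into another embedded arc. This conjugates the images of the two meridians in $E_i$, based along the arc, by the image of the loop, which can be any element of $H$. Since $A_i$ is conjugate to $A_1$ in $H$, we can arrange that these images are $A_1^{-1}$ and $A_1$. A regular neighborhood of the union of $D$, $E_i$ and the arc is the next disk. This proves the claim.

Each string of $T_m$ has exactly one endpoint in $D_1$, so $\delta:=\partial D_1$ is admissible. By Theorem~\ref{mainthmb} the knot $K_m^\delta$ is RFRS.

We define a representation of its group piece by piece. On the second and third tangles, which are glued along $D_2$, we use $\rho$. On the first and fourth tangles we use the abelian representation that sends every positive meridian of $K_m$ to $A_1$. By the claim these agree on both copies of $D_1$. The resulting representation is non-abelian and sends a meridian to an $\alpha$-map. Hence $\alpha$ is a root of the Alexander polynomial of $K_m^\delta$.
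\end{proof}

%===================================================
\end{document}
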